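# Counting Inherent Structures in $m$-component Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $m$-component Edwards–Anderson spin glass on the cubic lattice has exponentially many inherent structures for every finite $m$, with a complexity of at least $e^{-Cm^2\log m}$. Two quenches from infinite temperature reach the same structure only with exponentially small probability. The number of components that makes the landscape trivial in every sample is of order $L^{3/2}$. Below a fixed fraction of that value, an open set of couplings has a complexity bounded below independently of $m$. The spin-glass susceptibility of the inherent structures grows at least like $\log m$, up to a cutoff set by the lattice size.

## I. Introduction

The inherent structures of a spin glass are the local minima of its energy. For Ising spins, Newman and Stein [1] showed that their number is exponential in the volume, and that independent quenches select different ones. Vector spins are harder, because they can rotate around barriers, and each added component opens new ways of doing so. In mean-field theory the annealed complexity is $0.023$ for $m=2$ and $0.008$ for $m=3$ [2].

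At large $m$ the problem becomes a semidefinite program. On $V$ sites it has a ground state that uses fewer than $\sqrt{2V}$ components [3,4]. Above this rank the landscape is trivial for generic dense couplings [5,6]. Dense examples with spurious second-order critical points or local minima are given in Refs. [7–9], and the optimal rank for dense random couplings is studied in Ref. [10]. For random nearest-neighbor couplings the evidence is numerical. Lee, Dhar and Young [11] found that the ground state uses about $V^{0.33}$ components in three dimensions.

Baity-Jesi and Parisi [12] simulated quenches with $m\le16$, mostly on lattices of side $L=8$ and $16$. They found that the minima become fewer and the correlations stronger as $m$ grows, until one minimum is left. They proposed that the passage from a complex to a trivial landscape is controlled by the ratio $m/L$. Their data leave open whether some finite $m$ gives a trivial landscape at all sizes. We know of no earlier proof that excludes this.

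We obtain four results for their model.

1. For every finite $m$, typical samples have exponentially many inherent structures (Theorem 1).
2. The landscape is trivial in every sample for $m\ge\sqrt{2V}$, as Refs. [4–6] suggest. This is sharp on the cubic lattice up to a constant: for $2\le m\le\sqrt V/128$, an open set of samples has $2^{cV}$ inherent structures (Theorem 2).
3. The susceptibility of the inherent structures is at least $c\min(L,\log m)$ (Theorem 3).
4. The quench of Ref. [12] spreads over exponentially many inherent structures, for every finite $m$ (Theorem 4).

The main tool is a region of $O(m^2)$ spins whose frustration holds $m$ of them orthogonal. Its handedness is then protected by a barrier. Chirality as a source of metastability goes back to Villain and Henley [13]. The way we enforce orthogonality is that of Slofstra's CHSH($n$) game [14]. Graph minors were used for rank problems in Ref. [15], and the size of complete minors of grids was studied in Ref. [16].

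Section II defines the model and the quench, and Sec. III the observables. Section IV contains the results and their proofs, and Sec. V discusses what remains open. The Appendix gives the lattice construction.

## II. Model and Quenches

### A. Model

We take a periodic cubic lattice with $L\ge4$ and $V=L^3$ sites. Each site carries a unit vector $\sigma_x\in\mathbb R^m$, with $m\ge2$, and
$$H(\sigma)=-\sum_{\langle xy\rangle}J_{xy}\,\sigma_x\cdot\sigma_y=-\tfrac12\operatorname{tr}(JX),\qquad X_{xy}=\sigma_x\cdot\sigma_y .$$
The couplings are independent standard Gaussians. The ground-state energy is $E_m$. The letters $c,C,C'$ denote positive absolute constants.

At a local minimum the field $h_x=\sum_yJ_{xy}\sigma_y$ equals $\Lambda_x\sigma_x$, with $\Lambda_x=|h_x|$. Put $S=\operatorname{diag}(\Lambda)-J$. The second-order condition is
$$\sum_{x,y}S_{xy}\,v_x\cdot v_y\ge0\quad\text{whenever } v_x\perp\sigma_x\text{ for all }x. \tag{1}$$
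For any unit-diagonal matrix $X'$,
$$-\tfrac12\operatorname{tr}(JX')-H(\sigma)=\tfrac12\operatorname{tr}(SX'). \tag{2}$$

Suppose the spins of a local minimum do not span $\mathbb R^m$. Taking all $v_x$ along an unused direction in (1) gives $S\succeq0$. By (2), $X$ then maximizes $\operatorname{tr}(JX')$ over all unit-diagonal $X'\succeq0$. We call such an $X$ *optimal*, and denote its energy by $E_\infty$.

### B. Quenches

A quench starts from independent uniform spins and proceeds by sweeps. A sweep visits each site once, in a prescribed order, and replaces $\sigma_x$ by $h_x/|h_x|$. It leaves the spin unchanged if $h_x=0$. Two replicas share the couplings and have independent initial conditions.

## III. Observables

Minima of vector models come in continuous families, so we count them as follows. A *valley bottom* is a connected component of a set $\{H\le E\}$ on which $H=E$ identically. Sublevel sets are semialgebraic and have finitely many components, so a valley bottom consists of local minima and is surrounded by a barrier. An *inherent structure* is the union of the images of a valley bottom under $O(m)$. Their number is $\mathcal N_m$, and $V^{-1}\log\mathcal N_m$ is the complexity.

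**Lemma 1.** *Let $U$ be a nonempty open set of configurations with $\min_{\overline U}H<\min_{\partial U}H$. Then $U$ contains a valley bottom.*

*Proof.* Let $E=\min_{\overline U}H$. The set $\{H\le E\}\cap U$ equals $\{H\le E\}\cap\overline U$, so it is both open and closed in $\{H\le E\}$. It is nonempty, and each of its components is a valley bottom. ∎

The hypothesis of Lemma 1 survives small changes of $J$.

As in Ref. [12], the overlap and the self-overlap of replicas $a,b$ are
$$Q^2=V^{-2}\big\langle\operatorname{tr}X^{(a)}X^{(b)}\big\rangle,\qquad Q^2_{\rm self}=V^{-2}\big\langle\operatorname{tr}X^{(a)}X^{(a)}\big\rangle .$$
The brackets average over replicas at fixed couplings. The susceptibility is $VQ^2$.

## IV. Results

### A. Rigid frames

**Lemma 2.** *Let $n\ge2$ and $b=\lceil n^{1/3}\rceil$. A cube of side $3b^2$ contains $n$ disjoint connected sets of at least two sites, called wires, and one elementary plaquette for each pair of wires. These plaquettes are disjoint. In each of them, two opposite corners $p,q$ lie one in each wire of the pair, and the other corners $u,v$ lie in no wire.*

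The proof is in the Appendix. We call the union of the wires and plaquettes a *frame*. It has $\nu$ sites, with $n^2\le\nu\le1728\,n^2$.

We have $4b^2\le16n^{2/3}$. So if $L\ge16n^{2/3}$, we can place one frame in each of
$$B=\lfloor L/4b^2\rfloor^3\ge \frac{V}{2^{15}n^2} \tag{3}$$
cubes of side $4b^2$, in such a way that no bond touches two frames.

Define reference couplings $K$ as follows. Set $K=1$ on bonds inside a wire. On each plaquette set $K_{pu}=K_{qu}=K_{pv}=1$ and $K_{qv}=-1$. Set $K=0$ on all other bonds touching the frame. Up to a constant, their energy is
$$G=\frac12\sum_{\rm wire\ bonds}|\sigma_x-\sigma_y|^2+\frac1{\sqrt2}\sum_{\rm plaquettes}\left(\Big|\sigma_u-\frac{\sigma_p+\sigma_q}{\sqrt2}\Big|^2+\Big|\sigma_v-\frac{\sigma_p-\sigma_q}{\sqrt2}\Big|^2\right). \tag{4}$$
Expanding the squares gives $G=\frac12\sum S^0_{xy}\,\sigma_x\cdot\sigma_y$, where $S^0=\operatorname{diag}(\Lambda^0)-K\succeq0$ and $1\le\Lambda^0_x\le6$.

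Mark one site in each wire. Let $a_i$ be the spin at the mark of wire $i$, and let $A$ be the matrix with columns $a_1,\dots,a_n$.

**Lemma 3.** *For any number of spin components,*
$$\|A^TA-I\|_F\le5\nu\sqrt G. \tag{5}$$
*If $m=n$, the zeros of $G$ correspond bijectively to the matrices $A\in O(m)$. Moreover, every configuration has a zero $\sigma^*$ with*
$$\max_x|\sigma_x-\sigma_x^*|\le10\nu\sqrt G. \tag{6}$$

*Proof.* Apply the Cauchy–Schwarz inequality along a path in wire $i$. Every spin of that wire lies within $\sqrt{2\nu G}$ of $a_i$.

On a plaquette, $y=|\sigma_p+\sigma_q|/\sqrt2$ satisfies $|y-1|\le2^{1/4}\sqrt G$ and $y\le\sqrt2$. Hence $|\sigma_p\cdot\sigma_q|=|y^2-1|\le3\sqrt G$. For $i\ne j$ this gives
$$|a_i\cdot a_j|\le3\sqrt G+2\sqrt{2\nu G}\le5\sqrt{\nu G},$$
and (5) follows from $n^2\le\nu$.

Any orthonormal $a_1,\dots,a_n$ extend in exactly one way to a zero of (4). Let $O$ be an orthogonal polar factor of $A$, and let $\sigma^*$ be the corresponding zero. Comparing singular values gives $\|A-O\|_F\le\|A^TA-I\|_F$. So $|\sigma_x-\sigma_x^*|\le6\nu\sqrt G$ on the wires. At the corners $u,v$ the distance is at most $2\sqrt G+6\sqrt2\,\nu\sqrt G\le10\nu\sqrt G$. ∎

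Fix
$$g=10^{-10}\nu^{-8},\qquad\varepsilon=\frac g{24\nu}.$$
If $m=n$ and $G\le g$, then by (5) the singular values of $A$ lie within $10^{-4}$ of one. The *chirality* $\chi=\operatorname{sign}\det A$ is therefore locally constant on $\{G\le g\}$.

Call a frame *good* if $|J-K|\le\varepsilon$ on all bonds touching it. There are at most $6\nu$ such bonds. Their energy then differs from $G+\text{const}$ by at most $6\nu\varepsilon=g/4$, whatever the surrounding spins do.

### B. Dependence on the number of components

**Theorem 1.** *There is a constant $C$ with the following property. Put $s_m=e^{-Cm^2\log m}$. For all $m\ge2$ and $V\ge2/s_m$, with probability at least $1-2e^{-s_mV}$,*
$$\mathcal N_m\ge2^{\,s_mV-1}\qquad\text{and}\qquad E_m-E_{m+1}\ge s_mV .$$

*Proof.* Take $n=m$. For large $C$, the condition on $V$ allows us to use (3). The frames are good independently, each with a probability $\gamma\ge(\varepsilon/10)^{6\nu}$. By Chernoff's bound, the number $k$ of good frames exceeds $B\gamma/2$ except with probability $e^{-B\gamma/8}$. Since $\nu\le1728m^2$, we have $\log(1/\gamma)=O(m^2\log m)$. For large $C$ it follows that
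$$\mathbb P(k\ge s_mV)\ge1-e^{-s_mV}. \tag{7}$$

Label the good frames by $\alpha$. For $\tau\in\{\pm1\}^k$ let
$$U_\tau=\{\sigma:\ G_\alpha<g\ \text{ and }\ \chi_\alpha=\tau_\alpha\ \text{ for all }\alpha\}.$$
These sets are open, nonempty and disjoint.

At a point of $\partial U_\tau$, some frame has $G_\alpha=g$. Replace its spins by a zero of $G_\alpha$ with the same chirality. The new configuration lies in $\overline U_\tau$, and its energy is lower by at least $g-2(g/4)=g/2$. By Lemma 1, each $U_\tau$ contains a valley bottom. An element of $O(m)$ maps $U_\tau$ to $U_\tau$ or $U_{-\tau}$, so $\mathcal N_m\ge2^{k-1}$.

For the second claim, use frames with $n=m+1$. In an $m$-component ground state $A^TA$ is singular, so (5) gives $G\ge1/(25\nu^2)\ge g$ on every frame. Embed this state in $\mathbb R^{m+1}$ and replace the spins of each good frame by a zero of $G$. Each replacement lowers the energy by at least $g/2$. Apply the same Chernoff bound and enlarge $C$. ∎

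The exponential order in $V$ is the right one. The critical points $(\Lambda,\sigma)$ solve quadratic equations in $(m+1)V$ variables, and $H$ is constant on each component of the solution set. Milnor's bound [17] on the number of components gives $\mathcal N_m\le3^{(m+1)V}$.

Theorem 1 also applies when $m$ grows with the size. If $m=o\big(\sqrt{\log V/\log\log V}\big)$, then $\log\mathcal N_m\ge V^{1-o(1)}$ with probability tending to one. In the same range $E_m>E_\infty$. So the number of components used by the $m=\infty$ ground state diverges, as the data of Ref. [11] indicate.

We next determine when a unique inherent structure is guaranteed.

**Theorem 2.**

*(a) If $m(m+1)/2>V$, then $\mathcal N_m=1$ for every $J$.*

*(b) If $2\le m\le\sqrt V/128$, then $\mathcal N_m\ge2^{cV}$, with $c=2^{-17}$, on a nonempty open set of nearest-neighbor couplings.*

Part (a) is the rank-reduction argument of Refs. [4,5]. We include it because a statement about almost every dense matrix does not cover lattice couplings. Part (b) is the new content.

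*Proof of (a).* Allow $J$ to be any symmetric matrix, and let $\sigma$ lie in a valley bottom. By counting dimensions, there is a symmetric $m\times m$ matrix $T\ne0$ with $\sigma_x\cdot T\sigma_x=0$ for all $x$.

The spins $(I+sT)^{1/2}\sigma_x$ have unit length. Their energy is
$$H(\sigma)-\frac s2\sum_x\Lambda_x\,\sigma_x\cdot T\sigma_x=H(\sigma).$$
Move $s$ away from zero until $I+sT$ becomes singular. The path stays in the valley bottom and ends at spins that do not span $\mathbb R^m$. By Sec. II A, every point of the valley bottom has an optimal Gram matrix.

Suppose there were two inherent structures. They would have disjoint $O(m)$-invariant neighborhoods satisfying the hypothesis of Lemma 1. The function $J\mapsto\max_X\operatorname{tr}(JX)$ is convex, hence differentiable almost everywhere, and the maximizer is unique where it is differentiable. Perturb $J$ slightly to such a point. Both neighborhoods still contain valley bottoms, and these now have the same Gram matrix. They are thus related by $O(m)$, a contradiction. ∎

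*Proof of (b).* Use frames with $n=2m$. The assumption on $m$ gives $L\ge16n^{2/3}$, so there are $B\ge V/(2^{17}m^2)$ of them.

Let $f$ be the sum, over all frames, of the wire terms of (4) and of the plaquette terms for pairs $i<j\le m$. Let
$$f'=-\sum\big[\sigma_u\cdot(\sigma_p+\sigma_q)+\sigma_v\cdot(\sigma_p-\sigma_q)\big],$$
where the sum runs over all frames and over the plaquettes with $i\le m<j$. Up to a constant, $f+\eta f'$ is a nearest-neighbor Hamiltonian.

On $\{f=0\}$ each wire is uniform, and $a_1,\dots,a_m$ form an orthonormal basis in each frame. The other $a_j$, and the corner spins $\sigma_u,\sigma_v$ in $f'$, are unconstrained. Put $t_{ij}=a_i\cdot a_j$. Minimizing over the corner spins gives
$$f'=-\sum\varphi(t_{ij}^2),\qquad\varphi(t^2)=\sqrt{2+2t}+\sqrt{2-2t}=2\sqrt{1+\sqrt{1-t^2}} .$$
The function $\varphi$ is strictly concave on $[0,1]$, and $\sum_{i\le m}t_{ij}^2=1$ for each $j>m$. So the minimum $f'_0$ of $f'$ on $\{f=0\}$ requires $t_{ij}=\pm m^{-1/2}$ for all $i\le m<j$. It is attained for each of the $2^{m^2B}$ choices of signs.

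For a sign pattern $\tau$, let $U_\tau$ be the open set of all configurations in which every $a_i\cdot a_j$, with $i\le m<j$, has the prescribed sign. These sets are disjoint and $O(m)$-invariant. Each contains a point with $f+\eta f'=\eta f'_0$.

On $\partial U_\tau$ some $t_{ij}$ vanishes, so $f'>f'_0$ on $\partial U_\tau\cap\{f=0\}$. By compactness there is $\delta>0$ such that every point of $\partial U_\tau$ has $f'\ge f'_0+\delta$ or $f\ge\delta$. For small $\eta>0$, therefore,
$$\min_{\partial U_\tau}(f+\eta f')>\eta f'_0\qquad\text{for all }\tau .$$
Lemma 1 gives $2^{m^2B}\ge2^{cV}$ inherent structures, for these couplings and all nearby ones. ∎

Open sets have positive Gaussian probability. So the threshold for $\mathcal N_m=1$ with probability one is of order $L^{3/2}$. At any fixed ratio $m/L$, large lattices have a complex landscape with positive probability. The criterion in $m/L$ of Ref. [12] can thus concern only typical samples.

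### C. Overlaps at large $m$

Although the inherent structures stay numerous, they become similar to each other as $m$ grows. Let $\Lambda^*$ and $S^*$ belong to a ground state with $V+1$ components. By Sec. II A, $S^*\succeq0$.

**Theorem 3.** *With probability tending to one as $L\to\infty$, the following hold for all $m\ge2$.*

*(a) Every local minimum has $V^{-1}\sum_x|\Lambda_x-\Lambda_x^*|\le12/\sqrt{m-1}$.*

*(b) If the two replicas are independent draws from any distribution on the local minima, then $VQ^2\ge c\min(L,\log m)$.*

*Proof.* Let $w=\sum_{\langle xy\rangle}|J_{xy}|$ and $w'=2w+\sum_{\langle xy\rangle}\big|\log|J_{xy}|\big|$. By the law of large numbers we may assume $w\le3V$ and $w'\le CV$. Note that $\operatorname{tr}S^*=-2E_\infty\le2w$.

Write $\mathrm{SDP}(J)$ for the maximum of $\operatorname{tr}(JX)$ over unit-diagonal $X\succeq0$. Mei, Misiakiewicz, Montanari and Oliveira [18, Theorem 1] proved that every local minimum of $H$ satisfies
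$$\operatorname{tr}(JX)\ge\mathrm{SDP}(J)-\frac{\mathrm{SDP}(J)+\mathrm{SDP}(-J)}{m-1}.$$
Since $\mathrm{SDP}(\pm J)\le2w$, Eq. (2) gives
$$\operatorname{tr}(S^*X)\le\frac{12V}{m-1}. \tag{8}$$

(a) Let $\Delta$ be the diagonal matrix with entries $\Delta_x=\Lambda^*_x+\sum_y|J_{xy}|$. Then $0\preceq S^*\preceq\Delta$, so $S^*\Delta^{-1}S^*\preceq S^*$. Since $(S^*\sigma)_x=(\Lambda_x^*-\Lambda_x)\sigma_x$, we get
$$\sum_x\frac{(\Lambda_x-\Lambda_x^*)^2}{\Delta_x}\le\operatorname{tr}(S^*X).$$
Conclude with the Cauchy–Schwarz inequality, Eq. (8) and $\operatorname{tr}\Delta\le4w\le12V$.

(b) Let $n(\lambda)$ count the eigenvalues of $S^*$ in $[0,\lambda]$, where $0<\lambda<1$. We bound it by a finite-volume form of the argument of Craig and Simon [19].

Number the lattice planes $1,\dots,L$ along one axis. Let $I$ consist of planes $1,\dots,L-2$, and $I'$ of planes $2,\dots,L-1$. The submatrix $S^*[I,I']$ is block triangular. Its diagonal blocks are diagonal matrices with entries $-J_{xy}$, for the bonds joining consecutive planes. Positive semidefiniteness gives
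$$\prod J_{xy}^2=\big(\det S^*[I,I']\big)^2\le\det S^*[I,I]\;\det S^*[I',I'],$$
where the product runs over those bonds.

By interlacing, each matrix on the right has at least $n(\lambda)-2L^2$ eigenvalues in $[0,\lambda]$. The product of its remaining eigenvalues is at most $e^{\operatorname{tr}S^*}\le e^{2w}$. Taking logarithms,
$$n(\lambda)\le2L^2+\frac{w'}{\log(1/\lambda)}. \tag{9}$$

Let $\bar X=\langle X\rangle$, so that $VQ^2=\operatorname{tr}\bar X^2/V$. For $m\ge26$ take $\lambda=24/(m-1)$, and let $P$ project onto the eigenvalues of $S^*$ in $[0,\lambda]$. Equation (8) holds for $\bar X$, and $\operatorname{tr}\bar X=V$, so $\operatorname{tr}(P\bar X)\ge V/2$. Hence
$$VQ^2\ge\frac{(\operatorname{tr}P\bar X)^2}{V\,n(\lambda)}\ge\frac V{4n(\lambda)},$$
and (9) gives the claim. For smaller $m$ use $VQ^2\ge1$. ∎

### D. Quench Dynamics

We now show that the quench reaches the many structures of Theorem 1. The difficulty is that the surrounding spins keep moving and could feed energy into a frame indefinitely. Throughout this subsection $n=m$.

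**Lemma 4.** *Suppose a good frame has $G\le g/2$ at the start of a sweep. Then it has $G\le g/2$ and the same chirality at the end. If it starts with $g/4\le G\le g/2$, then $G$ strictly decreases. Both statements hold whatever the other spins do.*

*Proof.* We first bound the torque from below when $0<G\le g$. Take $\sigma^*$ from Lemma 3, and put
$$\delta=\max_x|\sigma_x-\sigma^*_x|,\qquad\rho_x=(S^0\sigma)_x .$$
Since $S^0\sigma^*=0$, we have $|\rho_x|\le12\delta$. Let $t$ be the largest norm, over $x$, of the component of $\rho_x$ perpendicular to $\sigma_x$. Using $\sigma_x\cdot(\sigma_x-\sigma_x^*)=|\sigma_x-\sigma_x^*|^2/2$,
$$2G=\sum_x\rho_x\cdot(\sigma_x-\sigma_x^*)\le\nu\delta t+6\nu\delta^3 .$$
By (6), the last term is at most $6000\nu^4G^{3/2}\le G$. Applying (6) once more,
$$t\ge\frac{\sqrt G}{10\nu^2}. \tag{10}$$

The reference field is $h^0_x=\sum_yK_{xy}\sigma_y=\Lambda^0_x\sigma_x-\rho_x$. The true field differs from it by at most $6\varepsilon$, so $1/2\le|h_x|\le7$ while $G\le g$. An update that moves a spin of the frame by a distance $d$ therefore changes $G$ by at most
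$$-\frac{|h_x|d^2}2+6\varepsilon d\le-\frac{d^2}8+72\varepsilon^2. \tag{11}$$

Since $72\nu\varepsilon^2\le g^2\le g/4$, induction over the updates shows that $G$ rises by at most $g/4$ during the sweep. In particular it stays below $g$. Equation (11) also gives $d^2\le8g$, which is too small to change the sign of $\det A$. This proves the lemma when the sweep starts with $G\le g/4$.

Now suppose it starts with $G\ge g/4$. Let $D$ be the largest displacement of a frame spin during the sweep. When site $x$ is updated, the component of $h_x$ perpendicular to $\sigma_x$ has norm at most $7D$. This field differs from the initial $h^0_x$ by at most $6D+6\varepsilon$. So the initial torque satisfies $t\le13D+6\varepsilon$.

By (10), $D\ge\sqrt g/(300\nu^2)$. Summing (11) over the sweep, the change in $G$ is at most
$$-\frac g{720000\,\nu^4}+g^2<0. \qquad ∎$$

**Theorem 4.** *There is a constant $C'$ with the following property. Put $r_m=e^{-C'm^3\log m}$. For all $m\ge2$ and $V\ge2/s_m$, with probability at least $1-e^{-s_mV}$ over the couplings:*

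*(a) two independent quenches have limit points in a common inherent structure with probability at most $2e^{-r_mV}$;*

*(b) $Q^2/Q^2_{\rm self}\le1-r_m$ after any number of sweeps.*

*Proof.* By (7) we may assume that there are $k\ge s_mV\ge2$ good frames. Call one of them *trapped* if initially $G\le g/2$. By Lemma 4 it then keeps its chirality forever.

Since $\|S^0\|\le12$, a frame is trapped if all its spins start within $r=\sqrt{g/12\nu}$ of a fixed zero of $G$. A spherical cap of radius $r$ has probability at least $(r/3)^m$, because $(3/r)^m$ such caps suffice to cover the sphere. By reflection symmetry, a frame is trapped with either chirality with the same probability $\kappa$, and
$$\kappa\ge(r/3)^{m\nu}=e^{-O(m^3\log m)} .$$

Call a frame *aligned* if it is trapped in both replicas with equal chiralities. Call it *opposed* if it is trapped in both with opposite chiralities. Each case has probability $2\kappa^2$, independently over frames.

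(a) Except with probability $2e^{-2\kappa^2k}$, there are an aligned frame $\alpha$ and an opposed frame $\beta$. The $O(m)$-invariant product $\chi_\alpha\chi_\beta$ then differs between the replicas at all times, and also at all limit points.

The points of a valley bottom are fixed by a sweep, so by Lemma 4 none of them has $g/4\le G_\alpha\le g/2$. Consider a valley bottom that contains a limit point. By connectedness it lies entirely in $\{G_\alpha<g/4\}$, and likewise in $\{G_\beta<g/4\}$. Hence $\chi_\alpha\chi_\beta$ is constant on the corresponding inherent structure, which cannot contain limit points of both replicas.

(b) The replicas are identically distributed, so
$$Q^2_{\rm self}-Q^2=\frac1{2V^2}\big\langle\|X^{(a)}-X^{(b)}\|_F^2\big\rangle .$$
Take $\alpha$ aligned and $\beta$ opposed. The block $A_\alpha^TA_\beta$ of the Gram matrix has determinants of opposite sign in the two replicas, and its singular values exceed $1/2$ in both. The segment joining the two blocks contains a singular matrix, so they are at Frobenius distance at least one.

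Each such pair contributes two blocks, and the mean number of pairs is $4\kappa^4k(k-1)$. Therefore
$$Q^2_{\rm self}-Q^2\ge\frac{4\kappa^4k(k-1)}{V^2}\ge2\kappa^4s_m^2 .$$
Use $Q^2_{\rm self}\le1$ and take $C'$ large. ∎

In particular, no inherent structure attracts more than a fraction $\sqrt2\,e^{-r_mV/2}$ of the initial conditions.

## V. Conclusions

No finite number of components makes the landscape of the three-dimensional spin glass trivial in the thermodynamic limit. For every $m$ the complexity is positive, the quench spreads over exponentially many structures, and the ground-state energy per site stays strictly above its $m=\infty$ value. The single minimum seen at large $m$ in Ref. [12] is therefore a finite-size effect. The growth of correlations seen there is not: it continues without bound as $m$ and $L$ increase.

For uniqueness in every sample, we determined the threshold up to a constant factor. It is $L^{3/2}$.

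Some questions remain open. For typical samples, our bounds place the threshold between orders $\sqrt{\log L/\log\log L}$ and $L^{3/2}$. They neither prove nor exclude the linear growth suggested in Refs. [11,12]. Our estimates come from rare regions, so they are asymptotic and do not describe the simulated sizes. We have not shown that $Q^2/Q^2_{\rm self}$ tends to zero at fixed $m$, or that the typical complexity tends to zero as $m$ grows. Theorem 2(b) shows that a proof of the latter must use the distribution of the couplings, since it fails on an open set of them.

## Appendix: Construction of the wires

We prove Lemma 2. Note that $b\ge2$. We build $b^3\ge n$ wires, labeled $(i,k)$ with $1\le i\le b^2$ and $1\le k\le b$, and discard those not needed.

Divide the heights $0,\dots,3b^2-1$ into decks $(k,l)$, with $1\le k,l\le b$. Deck $(k,l)$ occupies the heights $z,z+1,z+2$, where $z=3b(k-1)+3(l-1)$. In this deck, for $1\le i,j\le b^2$:

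- Wire $(i,k)$ receives a *row*. It consists of the sites $(x,i,z)$ for $0\le x\le2b^2$, and the sites $(2j,i,z+1)$ for all $j$.
- Wire $(j,l)$ receives a *column*. It consists of the sites $(2j+1,y,z+2)$ for $-l\le y\le b^2$.

We add two families of vertical segments:

- The rows of wire $(i,k)$ are joined by the sites $(0,i,z')$ with $3b(k-1)\le z'<3bk$.
- The columns of wire $(j,l)$ are joined by the sites $(2j,-l,z')$ with $0\le z'<3b^2$.

Different wires are disjoint. For $x,y\ge1$, rows and columns have different heights modulo three. At $x=0$ the wire is determined by $y$ and the height. For $y\le0$, columns have odd $x$ and the vertical segments have even $x$.

In deck $(k,l)$, the row of $(i,k)$ and the column of $(j,l)$ occupy opposite corners $p,q$ of the plaquette
$$p=(2j,i,z+1),\quad u=(2j+1,i,z+1),\quad q=(2j+1,i,z+2),\quad v=(2j,i,z+2).$$
These plaquettes are disjoint, and so far $u$ and $v$ belong to no wire.

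When $(i,k)=(j,l)$, add $u$ to that wire. This joins its rows to its columns and makes it connected. For each pair of distinct wires, keep one of the two plaquettes at which they meet.

The construction fits in a box with sides $2b^2+2$, $b^2+b+1$ and $3b^2$. All three are at most $3b^2$. ∎
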